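\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}[definition]{Observation}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tww}{tww}
\DeclareMathOperator{\stww}{stww}
\DeclareMathOperator{\lb}{lb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ls}{LS}

\title{On the symmetries of extremal graphs for twin-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heinrich, Ihringer, Ra{\ss}mann and Volk proved that the smallest graphs of bounded degree
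and high twin-width are asymmetric, and that a graph with only $\ell$ vertices more than
the minimum has at most $O(\ell)^\ell$ automorphisms. Their proof uses solvable groups,
Sylow's theorem and Mertens' estimate for sums over primes.

We give a short elementary proof, with a slightly weaker hypothesis and the explicit bound
$(2\ell)^\ell$. It rests on two extremal choices: a shortest pair of consecutive arcs, and
an automorphism with the fewest cycles. The first choice also improves the known bound for
circulant graphs and shortens the computation of the twin-width of cyclic Latin square graphs.
\end{abstract}

\section{Introduction}
The twin-width of a graph, defined in~\cite{tww1}, measures how many irregular adjacencies
must be tolerated at a single part while the vertices are merged, two parts at a time, into
one. A counting argument shows that it is unbounded on cubic graphs~\cite{tww2}, but it does
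not point to any particular example. Graphs with many symmetries are the obvious candidates.
Heinrich, Ihringer, Ra{\ss}mann and Volk~\cite{HIRV} showed that the smallest examples are
not among them.

Their main theorem reads as follows. Let $k>\max\{4d,d^2\}$, and consider the graphs of
maximum degree at most $d$ and twin-width at least $k$. If the order of such a graph $G$
exceeds the smallest possible order by at most $\ell$, then
$\lvert\Aut(G)\rvert\leq O(\ell)^\ell$ \cite[Theorem~3.10]{HIRV}, and if $\ell=0$, then $G$
is asymmetric \cite[Corollary~3.8]{HIRV}.

\paragraph*{Our results}
First, we give a simpler proof of this theorem. It works for $k>\max\{3d,d^2\}$ and yields
$\lvert\Aut(G)\rvert\leq(2\ell)^\ell$ (Theorem~\ref{thm:main}). To contract the cycles of an
automorphism, we always merge the two consecutive arcs whose union is smallest. This shows
that every automorphism has at least $|V(G)|-\ell$ cycles. We then take an automorphism with
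the fewest cycles and delete one vertex from each cycle. At most $\ell$ vertices remain, and
their images determine every automorphism. The only group theory we need is the
orbit-stabilizer theorem.

Second, the same merging rule shows that a circulant graph of degree $d$ has sparse
twin-width at most $3d$. The bound in \cite[Lemma~3.6]{HIRV} is $3d+1$.

Third, we use the rule for a short proof that the twin-width of a cyclic Latin square graph
equals the cost of a cheapest first merge \cite[Theorem~4.8]{HIRV}. The proof of the main
theorem does not depend on this part.

\paragraph*{Related work}
The only earlier proof of the main theorem that we know is the one in~\cite{HIRV}. There the
cycles of an automorphism are cut into blocks of length $1,2,4,\dots$, with an exceptional
block in each cycle. The resulting contraction is extended to solvable groups along a
composition series and applied to Sylow subgroups. Counting prime factors of factorials then
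bounds each prime power dividing $\lvert\Aut(G)\rvert$, and Mertens' theorem bounds their
product. We keep two ideas from~\cite{HIRV}: contracting cycles along arcs in order to reach
a smaller graph of bounded degree, and the comparison in Lemma~\ref{lem:sparse}. The greedy
rule in Lemma~\ref{lem:cycles} replaces the blocks, and Lemma~\ref{lem:group} replaces all
the later steps.

Merging consecutive intervals is a standard device in this area. It goes back to the work of
Guillemot and Marx on permutations~\cite{GM} and is used for groups in~\cite{tww7}, where
solvable groups are shown to have finite uniform twin-width. That parameter is unbounded on
finite groups in general~\cite{KM}. Lemma~\ref{lem:group} uses two classical facts, both of
which we prove in passing: multiplying by a permutation of points from different cycles joins
these cycles, and a transitive group on at least two points has an element without fixed
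points (Jordan~\cite{Jordan}). A hypothesis similar to that of the lemma is studied under the
name of bounded movement~\cite{Praeger}.

\paragraph*{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:sparse} contains the complete
proof of the main theorem, and Section~\ref{sec:latin} treats Latin squares.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite and simple. We write $\Delta(G)$ for the maximum degree of $G$ and $N_G(v)$
for the set of neighbors of $v$. A graph is \emph{asymmetric} if its automorphism group
$\Aut(G)$ is trivial.

\paragraph*{Twin-width}
Let $\mathcal P$ be a partition of $V(G)$. In the \emph{quotient} $G/\mathcal P$, the
vertices are the parts, and two parts are adjacent if $G$ has an edge between them. The edge
of the quotient is \emph{black} if $G$ has all possible edges between the two parts, and
\emph{red} otherwise. The \emph{red degree} of a part counts its red edges, and its
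\emph{degree} counts the edges of both colors.

A \emph{contraction sequence} starts from the partition into singletons and merges two parts
at a time until one part is left. Its \emph{width} is the largest red degree in any of its
quotients, and the \emph{twin-width} $\tww(G)$ is the least width of such a sequence. Using
degrees in place of red degrees defines the \emph{sparse twin-width} $\stww(G)$. Thus
$\tww(G)\leq\stww(G)$. The next observation is immediate from the definitions.

\begin{observation}\label{obs:merge}
The degree of a part $X$ is at most the number of parts of any earlier partition in the
sequence that lie outside $X$ and contain a neighbor of a vertex of $X$. In particular, a
merge does not increase the degree of any part that is not involved in it.
\end{observation}

\paragraph*{Cycles and arcs}
The \emph{cycles} of a permutation $\phi$ are the orbits of $\langle\phi\rangle$, including
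those of size one. An \emph{arc} is a set of the form $\{v,\phi(v),\dots,\phi^{t-1}(v)\}$
with $t\geq1$. Two disjoint arcs are \emph{consecutive} if $\phi$ maps an element of one of
them into the other. Their union is then again an arc.

\section{Twin-width of sparse graphs}\label{sec:sparse}
\subsection{Contracting the cycles of an automorphism}
We first recall why the colors of the edges do not matter once the twin-width is large
compared with the degree, cf.~\cite[Lemma~3.1]{HIRV}.

\begin{lemma}\label{lem:sparse}
If $\Delta(H)\leq d$, then $\stww(H)\leq\max\{d^2,\tww(H)\}$.
\end{lemma}
\begin{proof}
Consider a part in a contraction sequence of width $\tww(H)$. If it has no black edge, its
degree is at most $\tww(H)$. If it has one, it lies in the neighborhood of a single vertex of
$H$. Then it has at most $d$ vertices, so its degree is at most $d^2$.
\end{proof}

For $\phi\in\Aut(G)$, let $G_\phi$ be the uncolored graph whose vertices are the cycles of
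$\phi$, two of them being adjacent if $G$ has an edge between them.

\begin{lemma}\label{lem:cycles}
If $\Delta(G)\leq d$ and $\phi\in\Aut(G)$, then
\[\Delta(G_\phi)\leq d\qquad\text{and}\qquad\stww(G)\leq\max\{3d,\stww(G_\phi)\}.\]
\end{lemma}
\begin{proof}
The cycle through $v$ is adjacent only to cycles through neighbors of $v$, so
$\Delta(G_\phi)\leq d$.

Start from the singletons, and as long as there are two consecutive parts, merge two whose
union is as small as possible. All parts remain arcs, and the process stops at the partition
into cycles. We claim that all degrees stay at most $3d$. By Observation~\ref{obs:merge} it
suffices to check the part $X=\{v,\phi(v),\dots,\phi^{t-1}(v)\}$, with $|X|=t$, that has just
been formed. Since $\phi$ is an automorphism, all neighbors of vertices of $X$ lie in the at
most $d$ arcs
\[\{w,\phi(w),\dots,\phi^{t-1}(w)\},\qquad w\in N_G(v).\]
Each of these arcs meets at most three of the parts present before the merge. Otherwise it
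would properly contain the union of the second and the third part that it meets. These two
parts would be consecutive and have fewer than $t$ vertices in total, contrary to the choice
of $X$. Hence $X$ has degree at most $3d$.

To finish, merge the cycles according to an optimal sequence for $\stww(G_\phi)$. Apart from
the colors, the quotients of $G$ that arise are those of $G_\phi$.
\end{proof}

A graph is \emph{circulant} if it has an automorphism $\phi$ with a single cycle. In this
case $G_\phi$ has one vertex, and we obtain the following.

\begin{corollary}
Every circulant graph $G$ satisfies $\stww(G)\leq3\Delta(G)$.
\end{corollary}

\subsection{Extremal graphs and their automorphisms}
It remains to bound the order of a group all of whose elements have many cycles. We use the
convention $0^0=1$.

\begin{lemma}\label{lem:group}
Let $\ell\geq0$ be an integer, and let $\Gamma$ be a group of permutations of an $n$-element
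set $V$. If every element of $\Gamma$ has at least $n-\ell$ cycles, then
$|\Gamma|\leq(2\ell)^\ell$.
\end{lemma}
\begin{proof}
For $\ell=0$ the group is trivial, so let $\ell\geq1$. Choose $\phi\in\Gamma$ with the fewest
cycles, let $R$ consist of one point from each cycle of $\phi$, and put $B=V\setminus R$.
Then $|B|\leq\ell$.

Suppose that $\psi\in\Gamma$ fixes every point of $B$, and hence permutes $R$. Starting at
$r\in R$, the permutation $\psi\circ\phi$ runs through the whole $\phi$-cycle of $r$ and then
moves to $\psi(r)$. So $\psi\circ\phi$ has exactly as many cycles as $\psi$ has on $R$. By
the choice of $\phi$ this number is at least $|R|$, which forces $\psi$ to be the identity.
Consequently, an element of $\Gamma$ is determined by the images of the points of $B$.

It now suffices to show that every orbit $O$ of $\Gamma$ has at most $2\ell$ points. Let
$|O|\geq2$. Each point of $O$ is fixed by $|\Gamma|/|O|$ elements, so on average an element
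fixes one point of $O$. The identity fixes more, so some $\gamma\in\Gamma$ fixes none. This
$\gamma$ has at most $|O|/2$ cycles in $O$, hence at most $n-|O|/2$ cycles in all. Therefore
$|O|\leq2\ell$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d,\ell\geq0$ be integers and $k>\max\{3d,d^2\}$. Let $G$ be a graph of order $n$ with
$\Delta(G)\leq d$ and $\tww(G)\geq k$. If all graphs of maximum degree at most $d$ with fewer
than $n-\ell$ vertices have twin-width less than $k$, then
\[\lvert\Aut(G)\rvert\leq(2\ell)^\ell.\]
\end{theorem}
\begin{proof}
Let $\phi\in\Aut(G)$. By Lemmas~\ref{lem:cycles} and~\ref{lem:sparse} we have
$\Delta(G_\phi)\leq d$ and
\[k\leq\stww(G)\leq\max\{3d,d^2,\tww(G_\phi)\}.\]
Thus $\tww(G_\phi)\geq k$, so $G_\phi$ has at least $n-\ell$ vertices. In other words, $\phi$
has at least $n-\ell$ cycles, and Lemma~\ref{lem:group} applies to $\Aut(G)$.
\end{proof}

The case $\ell=0$ is the statement about extremal graphs.

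\begin{corollary}\label{cor:asym}
Let $k>\max\{3d,d^2\}$. Among the graphs of maximum degree at most $d$ and twin-width at
least $k$, those with the fewest vertices are asymmetric.
\end{corollary}

For subcubic graphs this applies to all $k\geq10$, compared with $k\geq13$ in~\cite{HIRV}.

\begin{remark}
It makes no difference whether the hypothesis of Theorem~\ref{thm:main} is imposed on graphs
of maximum degree at most $d$ or exactly $d$. Indeed, a graph $H$ with $\Delta(H)\leq d$ and
$\tww(H)\geq k$ has more than $d$ vertices, so adding edges one at a time leads to a graph
$H'$ with $\Delta(H')=d$. Then $k\leq\stww(H)\leq\stww(H')$, and Lemma~\ref{lem:sparse} gives
$\tww(H')\geq k$.
\end{remark}

\section{Cyclic Latin square graphs}\label{sec:latin}
The graph $\ls(\Z_n)$ has vertex set $\Z_n^2$. The vertex $(r,c)$ has \emph{row} $r$,
\emph{column} $c$ and \emph{symbol} $r+c$, and distinct vertices are adjacent if they agree
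in one of these. The graph is $(3n-3)$-regular, adjacent vertices have $n$ common neighbors,
and non-adjacent vertices have $6$; see~\cite{BVM}. Merging two vertices therefore creates a
part of red degree $4n-8$ if they are adjacent, and $6n-18$ if they are not.

Let $\lb_1(G)$ be the least maximum red degree after one merge, with $\lb_1(K_1)=0$. Clearly
$\tww(G)\geq\lb_1(G)$, and by the above $\lb_1(\ls(\Z_n))=\min\{4n-8,6n-18\}$ for $n\geq3$.
For $n=4$ this minimum is $6$, whereas~\cite{HIRV} works with $4n-8$, so we give a separate
sequence in that case. For larger $n$ we contract rectangles, as in~\cite{HIRV}, but from
side length two onwards we merge only along the columns and use the rule of
Lemma~\ref{lem:cycles}.

\begin{theorem}\label{thm:latin}
For every $n\geq1$,
\[\tww(\ls(\Z_n))=\lb_1(\ls(\Z_n))=
\begin{cases}0&\text{if }n\leq3,\\ 6&\text{if }n=4,\\ 4n-8&\text{if }n\geq5.\end{cases}\]
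\end{theorem}
\begin{proof}
Only the upper bounds on the twin-width remain to be shown. For $n\leq3$ the graphs are
$K_1$, $K_4$ and $K_{3,3,3}$, which have twin-width $0$.

For $n=4$ we pass to the complement, which does not change the red edges of any quotient. It
is $6$-regular, with $x$ adjacent to $x\pm(1,1)$, $x\pm(1,2)$ and $x\pm(2,1)$. Merge the
eight pairs $\{x,x+(1,1)\}$ with $x$ in row $0$ or $2$. Singletons keep degree at most $6$,
and by translation it suffices to consider the pair $X=\{(0,0),(1,1)\}$. Its neighbors are
$(1,2)$, $(0,3)$, $(2,2)$, $(3,3)$ and the vertices of the pairs $\{(2,1),(3,2)\}$ and
$\{(2,3),(3,0)\}$. As $(3,2)$ and $(2,3)$ are adjacent to both vertices of $X$, each of these
two pairs contributes at most one red edge, whether or not it has been merged. So $X$ has red
degree at most $6$. After any further merge there are at most seven parts.

Now let $n\geq5$, so that $3n-3\leq4n-8$, and put $m=\lceil n/2\rceil\geq3$. Arcs in $\Z_n$
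refer to the permutation $x\mapsto x+1$. Let $\mathcal B$ be the partition of $\Z_n$ into the
$m$ arcs $\{0,1\},\{2,3\},\dots$, the last of which is a singleton if $n$ is odd. Note that
$I+J$ and $I-J$ are arcs with at most $|I|+|J|-1$ elements whenever $I$ and $J$ are arcs. We
proceed in three phases.

\smallskip
\emph{Phase 1: form the parts $I\times\{c\}$ with $I\in\mathcal B$ and $c\in\Z_n$.}
Singletons have degree at most $3n-3$. A part $X=\{r,r+1\}\times\{c\}$ has no red edges
within its column. In any other column it has at most four neighbors, two by row and two by
symbol. In each of the columns $c\pm1$ it has only three: the two vertices in rows $r$ and
$r+1$, and one more. One of the first two is adjacent to both vertices of $X$, so together
they contribute at most one red edge, merged or not. Hence $X$ has red degree at most
$4(n-3)+2\cdot2=4n-8$.

At the end of this phase, $I\times\{c\}$ is adjacent to $I'\times\{c'\}$ with $I'\neq I$ only
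if $c'=c$ or $c'\in I+c-I'$. So all degrees are at most $(n-1)+4(m-1)\leq3n-3$. From here on
we keep the degrees, and not just the red degrees, at most $4n-8$. By
Observation~\ref{obs:merge}, we only have to check newly formed parts.

\smallskip
\emph{Phase 2: form the parts $I\times J$ with $I,J\in\mathcal B$.}
A new part has $J=\{c,c+1\}$. We count its neighbors among the parts $I'\times\{c'\}$ of
Phase~1. There are $n-2$ with $I'=I$. For $I'\neq I$ we need $c'\in J\cup(I+J-I')$, which
leaves at most $2+|I|+|I'|$ possibilities. The set $I+J-I'$ contains $c$ if $I'$ directly
follows $I$, and it contains $c+1$ if $I'$ directly precedes $I$. As $m\geq3$, these are two
different arcs $I'$, and each saves one possibility. The degree is therefore at most
\begin{align*}
(n-2)+\sum_{I'\neq I}\bigl(2+|I|+|I'|\bigr)-2
&=2n+2m-6+(m-2)|I|\\
&\leq2n+4m-10\leq4n-8.
\end{align*}
If $n=5$, only nine parts are left, and we finish arbitrarily. So let $n\geq6$, which implies
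$7m\leq4n$.

\smallskip
\emph{Phase 3: form the parts $\Z_n\times J$ with $J\in\mathcal B$.}
We work in rounds. At the start of a round the parts are the sets $I'\times J'$ with
$I'\in\mathcal A$ and $J'\in\mathcal B$, where $\mathcal A$ is a partition of $\Z_n$ into at
most $m$ arcs. Initially $\mathcal A=\mathcal B$. Choose two consecutive arcs of $\mathcal A$
whose union $I$ is as small as possible, and form $I\times J$ for each $J\in\mathcal B$ in
turn.

We count the neighbors of $I\times J$ among the parts $I'\times J'$ present at the start of
the round. There are at most $m-2$ with $J'=J$. For each $J'\neq J$, either $I'$ is one of the
two arcs inside $I$, or $I'$ meets the arc $I+J-J'$, which has at most $|I|+2$ elements. The
latter meets at most four arcs of $\mathcal A$. Otherwise it would contain three successive
arcs of $\mathcal A$, which have at least $|I|+1$ elements in total, and two further
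elements. Thus the degree of $I\times J$ is at most $(m-2)+6(m-1)=7m-8\leq4n-8$.

After the last round, $m$ parts remain, and we merge them in any order.
\end{proof}

\section{Conclusion and further research}
The bound of Theorem~\ref{thm:main} is optimal up to the constant in the base. For $d\geq3$,
extremal graphs as in Corollary~\ref{cor:asym} exist by~\cite{tww2}. Adding $\ell$ isolated
vertices to one of them gives a graph that satisfies the hypothesis of the theorem and has at
least $\ell!\geq(\ell/e)^\ell$ automorphisms. We have not tried to optimize the constant. For
large $\ell$, the intermediate estimate $\prod_{p\leq\ell+1}p^{\ell/(p-1)}$ in the proof
of~\cite{HIRV}, taken over primes $p$, gives a better one. We leave the exact maximum open.

For $d\geq3$, the condition on $k$ is simply $k>d^2$, and the quadratic term comes only from
Lemma~\ref{lem:sparse}. It would be interesting to know whether Corollary~\ref{cor:asym}
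holds with a threshold that is linear in $d$.

\end{document}
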